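\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}
\title[Quadric surface bundles and specialization of rationality]{Quadric surface bundles over surfaces and specialization of rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

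\begin{abstract}
We show that a limit of rational, respectively stably rational, varieties is again rational, respectively stably rational, if it maps to a rational surface with a smooth quadric surface as generic fibre. Nothing else is assumed about its singularities. This removes the cohomological hypothesis from a specialization theorem of Schreieder. The same holds for conics and for del Pezzo surfaces of degree at least five, and it fails in each smaller degree. We also treat quadric bundles over bases of any dimension, in an optimal range, and decompositions of the diagonal in characteristic different from two.
\end{abstract}

\maketitle

\section{Introduction}

By work of Nicaise--Shinder \cite{NS} and Kontsevich--Tschinkel \cite{KT}, stable rationality and rationality specialize in smooth proper families in characteristic zero. Certain mild singularities can be allowed \cite{KT,NO}, but both statements fail already for terminal fourfolds \cite{Perry}, see also \cite{Totaro}. The degeneration method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, which Hassett, Pirutka and Tschinkel \cite{HPT} applied to quadric surface bundles, likewise requires control of the singularities.

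Schreieder \cite[Theorem 1]{Sch18} showed that this control is unnecessary in the following situation. Let $X$ specialize to a fourfold $Y$ which maps to a rational surface, with generic fibre a smooth quadric of nontrivial discriminant. If $H^2_{nr}(\C(Y)/\C,\Z/2)\neq 0$, then $X$ is not stably rational. The generalizations in \cite[Theorem 9]{Sch18} and in \cite{Sch19b,Sch21,Pirutka} also start from a nonzero unramified class on $Y$.

Our main result shows that no such class is needed: it suffices that $Y$ is not stably rational, for whatever reason.

\begin{theorem}\label{thm:main}
Let $X$ be a proper variety which specializes to a complex projective variety $Y$. Let $f:Y\to S$ be a morphism to a rational surface whose generic fibre is a smooth conic or a smooth del Pezzo surface of degree at least five, for instance a smooth quadric surface. Then, for every $m\geq 0$,
$$
X\times \CP^m \text{ is rational}\quad\Longrightarrow\quad Y\times \CP^m\text{ is rational}.
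$$
In particular, if $X$ is rational or stably rational, then so is $Y$.
\end{theorem}

We do not assume that $f$ is flat or that $X$ is fibred. For conics and $m=0$, the theorem follows from work of de Fernex and Fusi \cite{dFF}. For an example beyond the criterion of \cite{Sch18}, let $C$ be the conic over $\C(\CP^2)$ obtained by projecting a very general cubic threefold from a line. Any $Y\to\CP^2$ with generic fibre $C\times C$ has trivial unramified Brauer group, but it is not stably rational by \cite{EGFS}. By Theorem \ref{thm:main}, no stably rational variety specializes to $Y$.

The hypotheses are sharp in three directions. The theorem becomes false for quadric cones, for del Pezzo surfaces of any degree $d\leq 4$, and for quadric surfaces over a rational threefold; see Section \ref{subsec:examples}. Over bases of higher dimension, the outcome depends on the dimension of the quadric.

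\begin{theorem}\label{thm:higher}
Let $n,r\geq 1$ and $R=\C[[t]]$. Let $\cX\to \CP^n_R$ be a proper morphism which is a smooth family of $r$-dimensional quadrics near the generic point of $\CP^n_\C$. Assume that $\cX$ is flat over $R$, with integral special fibre $Y$ and geometric generic fibre $X$.
\begin{enumerate}
\item Let $r\geq 2^{n-1}-1$. If $X\times\CP^m$ is rational, then $Y$ is retract rational and stably birational to a variety of dimension less than $n$. If moreover $n\leq 3$, then $Y\times \CP^m$ is rational.\label{item:high}
\item For every $r<2^{n-1}-1$, there is such a family with $X$ rational and $Y$ not retract rational.\label{item:low}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:diagonal} below is a counterpart for decompositions of the diagonal. It holds in positive and mixed characteristic, with residue characteristic different from two, and it contains \cite[Theorem 9]{Sch18}.

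The proof of Theorem \ref{thm:main} has two steps. We first show that $f$ lifts birationally to $X$. We then express the specialization invariant of \cite{KT} in terms of a model of the base of the lifted fibration. In the resulting formula, $Y$ appears with positive sign, and all negative terms are products of a curve and a projective space. Hence an irrational $Y$ cannot cancel.

This argument uses only one valuation on the base, and so it leads to local criteria such as the following; compare \cite{HKT} and \cite[Section 5]{Sch18}.

\begin{corollary}\label{cor:jets}
Let $S$ be a smooth complex surface, with a vector bundle $\mathcal E$ of rank three or four and a line bundle $\mathcal L$. Let $W\subset H^0(S,\operatorname{Sym}^2\mathcal E^\vee\otimes\mathcal L)$ be a finite-dimensional subspace which generates $2$-jets at some point of $S$. Then, for very general $q\in W$, the component of $\{q=0\}\subset\CP(\mathcal E)$ which dominates $S$ is not stably rational.
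\end{corollary}

We do not decide the stable rationality of the two types left open in \cite[Corollary 2]{Sch18}, namely very general Verra fourfolds and cubic fourfolds containing a plane. We also do not know whether $Y$ must be stably rational in Theorem \ref{thm:higher}(\ref{item:high}) when $n\geq 4$.

\subsection{Conventions and notations}
Varieties are integral and separated. As in \cite{Sch18}, $X$ specializes to $Y$ if there is a flat proper scheme over a discrete valuation ring with algebraically closed residue field, whose special fibre is $Y$ and whose generic fibre becomes $X$ after a field extension. Rationality properties of $X$ are understood over an algebraic closure, unless we name the field. A variety is retract rational if the identity of some dense open subset factors through an open subset of an affine space. This is a stable birational invariant.

We put $R=\C[[t]]$ and $K=\C((t))$. A model of a finitely generated extension of $K$ is an integral flat proper $R$-scheme with that function field. It is an snc model if it is regular and its special fibre has simple normal crossing support. A stratum $E$ of an snc model is an irreducible component of an intersection of components of the special fibre, and $c_E$ is its codimension in the special fibre. We write $\Gal_M$ for the absolute Galois group of a field $M$.

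\section{Specialization of birational types of isotrivial fibrations}

We use the following result from \cite[Section 3]{KT}, in which the special fibre need not be reduced.

\begin{theorem}[Kontsevich--Tschinkel]\label{thm:KT}
Let $k$ be a field of characteristic zero and $X$ a variety over $k((t))$. In the free abelian group on birational classes of $k$-varieties, the sum
$$
\rho(X):=\sum_E(-1)^{c_E}[E\times\CP^{c_E}]
$$
over the strata of an snc model over $k[[t]]$ of the function field of $X$ is independent of the model.
\end{theorem}

Taking products of models with $\CP^m$ shows $\rho(X\times\CP^m)=\rho(X)\cdot[\CP^m]$. The next lemma is a variant of the formula for toroidal models in \cite{NO}, and is proved by the same kind of Euler characteristic argument.

\begin{lemma}\label{lem:cover}
Let $\mathcal W$ be an snc model and $B\subset\mathcal W$ a simple normal crossing divisor containing the support of the special fibre. Let $\pi:\cZ\to\mathcal W$ be finite, surjective and \'etale outside $B$, with $\cZ$ normal and integral. Then
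$$
\rho(\cZ_K)=\sum_E\ \sum_{F}(-1)^{c_E}[F\times\CP^{c_E}],
$$
where $E$ runs through the strata of $\mathcal W$, and $F$ through the irreducible components of $\pi^{-1}(E)$.
\end{lemma}

\begin{proof}
By Abhyankar's lemma, $(\cZ,\pi^{-1}B)$ is toroidal without self-intersection, that is, log regular for the Zariski topology. Its cones $\sigma$ are simplicial. They correspond to the components $F_\sigma$ of the preimages of the locally closed strata of $B$. The order of vanishing of $t$ is a linear function $\ell\geq 0$ on each cone. Call a nonzero cone vertical if $\ell$ is positive on all its rays. The right hand side of the asserted formula is
\begin{equation}\label{eq:cones}
\sum_{\sigma\text{ vertical}}(-1)^{\dim\sigma-1}[F_\sigma\times\CP^{\dim\sigma-1}].
\end{equation}

A regular subdivision of the cone complex defines a resolution of $\cZ$ which is an snc model \cite[\S 10]{Kato}. Its strata correspond to the vertical cones $\tau$ of the subdivision. If $\tau^\circ\subset\sigma^\circ$, where $\circ$ denotes the relative interior, then $F_\tau$ is a torsor over $F_\sigma$ under a split torus of dimension $\dim\sigma-\dim\tau$. So $\tau$ contributes $(-1)^{\dim\tau-1}[F_\sigma\times\CP^{\dim\sigma-1}]$ to $\rho(\cZ_K)$.

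Fix $\sigma\neq 0$ and a simplex $\Delta$ which is a cross-section of $\sigma$. For small $\epsilon>0$, consider the Euler characteristic with compact support of $\tau^\circ\cap\Delta\cap\{\ell\geq\epsilon\}$. It is $(-1)^{\dim\tau-1}$ if $\tau$ is vertical. Otherwise it is zero, because the set is empty or homeomorphic to a closed half-space. The same rule holds for $\sigma$ itself. By additivity, the contributions of the cones $\tau$ add up to (\ref{eq:cones}).
\end{proof}

Let now $V$ be a smooth complex projective variety and $G\subset\Aut(V)$ a finite group. Let $M/K$ be finitely generated, and let $M'/M$ be Galois with group $G$. Let $X$ be a $K$-variety with function field $M'(V)^G$, which is the function field of the twist of $V_M$ by $\Gal_M\to G$. By resolution of singularities, there is a projective snc model $\cS$ of $M$ with the following property.
\begin{enumerate}
\item[($\ast$)] The normalization $\cS'\to\cS$ in $M'$ is \'etale outside a simple normal crossing divisor $D$ which contains the support of the special fibre.
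\end{enumerate}

Let $E$ be a stratum of $\cS$ and $c=c_E$. The completed local ring at its generic point is $\C(E)[[x_0,\dots,x_c]]$, with $D=\{x_0\cdots x_c=0\}$. By Abhyankar's lemma, the complement of $D$ in its spectrum has fundamental group $\Gal_{\C(E)}\times\widehat{\Z}^{c+1}$. The cover gives a homomorphism from this product to $G$. Let $V_E$ be the twist of $V_{\C(E)}$ by its restriction to the first factor, and let $I_E\subset G$ be the image of the second factor. Since the factors commute, $I_E$ acts on $V_E$ over $\C(E)$. We denote by $Z_E$ a complex variety with the same function field as $V_E/I_E$.

\begin{proposition}\label{prop:formula}
We have $\rho(X)=\sum_E(-1)^{c_E}[Z_E\times\CP^{c_E}]$, where $E$ runs through the strata of $\cS$.
\end{proposition}

\begin{proof}
Choose a smooth projective variety $P$, birational to $V/G$, whose normalization $V'$ in $\C(V)$ is \'etale outside a simple normal crossing divisor $D_P\subset P$. Then
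$$
\cZ:=(V'\times_\C\cS')/G\longrightarrow \mathcal W:=P\times_\C\cS
$$
satisfies the assumptions of Lemma \ref{lem:cover}, with $B=(D_P\times\cS)\cup(P\times D)$, and $\cZ_K$ is birational to $X$. The strata of $\mathcal W$ are the products $P\times E$.

The group $G$ permutes the components of the preimage of $E$ in $\cS'$ transitively. Let $E'$ be one of them and $H$ its stabilizer. Then the preimage of $P\times E$ in $\cZ$ is irreducible, with function field $\C(V\times E')^H$. For a suitable choice of $E'$, the group $H$ is the image of the local fundamental group above, and $I_E$ is the kernel of its action on $E'$. Hence
$$
\C(V\times E')^H=\C((V/I_E)\times E')^{H/I_E}
$$
is the function field of $V_E/I_E$.
\end{proof}

\section{A lifting result}

The following proposition removes the singularities of the special fibre from the problem.

\begin{proposition}\label{prop:lift}
Let $\cX$ be a flat proper $R$-scheme whose special fibre $Y$ is a projective variety. Let $f:Y\to S$ be a surjective morphism of varieties whose generic fibre $Y_\eta$ is smooth and geometrically connected, with $H^1(Y_\eta,\OO)=0$. Then there are
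\begin{enumerate}
\item a discrete valuation ring $A$, essentially of finite type over $R$, with uniformizer $t$ and residue field $\C(S)$, and
\item a smooth proper $A$-scheme $\cV$ with special fibre $Y_\eta$,
\end{enumerate}
such that $\cV$ and $\cX$ have isomorphic function fields over $K$.
\end{proposition}

\begin{proof}
Note that $\cX$ is integral. Let $S^\circ\subset S$ be a smooth dense open subset over which $f$ is smooth, with connected fibres $Y_s$ satisfying $H^1(Y_s,\OO)=0$. By \cite{Artin}, the Hilbert functor of $\cX/R$ is a separated algebraic space $\mathcal H$, locally of finite type over $R$. For $s\in S^\circ(\C)$, the normal bundle of $Y_s$ in $Y$ is $T_sS\otimes\OO$. Its $H^0$ is $T_sS$ and its $H^1$ vanishes. So $\mathcal H$ is smooth over $R$ at $[Y_s]$. Moreover, $S^\circ\to\mathcal H_\C$ is \'etale and injective, hence an open immersion.

Let $\eta\in\mathcal H$ be the image of the generic point of $S^\circ$. It has codimension one, so it has a neighbourhood which is a scheme \cite[Tag 0ADD]{Stacks}. Put $A=\OO_{\mathcal H,\eta}$, with fraction field $M$, and let $\cV\subset\cX_A$ be the universal subscheme. These satisfy (1) and (2).

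Let $\xi$ be the generic point of $Y_\eta\subset\cV$. The projection $\cV\to\cX$ induces an inclusion $\OO_{\cX,Y}\subset\OO_{\cV,\xi}$ of discrete valuation rings, both with uniformizer $t$ and residue field $\C(Y)$. The extension $K(\cV)/K(\cX)$ is finite, as both fields have transcendence degree $\dim Y$ over $K$. Its degree is the sum of the local degrees over $\OO_{\cX,Y}$. It thus suffices to show that any valuation ring $O'$ of $K(\cV)$ which dominates $\OO_{\cX,Y}$ equals $\OO_{\cV,\xi}$.

By flattening \cite{RG}, there is a normal projective model $T$ of $M$, having $A$ as one of its local rings, over which $\cV$ extends to a flat closed subscheme $\cZ\subset\cX_T$. The fibres of $\cZ\to T$ are geometrically connected, because $T$ is normal. The special fibre $T_\C$ is connected, because $T$ is connected and proper over the complete ring $R$.

We claim that $f$ contracts every geometric fibre of $\cZ_\C\to T_\C$ to a point. The locus in $T_\C$ where this holds is nonempty, since $Y_\eta$ is one of the fibres. It is open: if one fibre is contracted, then the nearby fibres map to an affine open subset of $S$, and they are proper and connected. Its complement is the image of the open set $\{f(z)\neq f(z')\}$ under the flat morphism $\cZ_\C\times_{T_\C}\cZ_\C\to T_\C$, and so it is open too. This proves the claim.

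Let $z\in\cZ$ be the centre of $O'$, and $h\in T_\C$ its image. The image of $z$ in $\cX$ is the generic point of $Y$. Over an algebraic closure of $\kappa(z)$, the claim shows that the fibre $\cZ_h$ is supported on a geometric generic fibre $Y_{\bar\eta}$ of $f$. Since $T_\C$ is connected, $\cZ_h$ and $Y_{\bar\eta}$ have the same Hilbert polynomial for an ample line bundle on $Y$. As $Y_{\bar\eta}$ is integral, comparing dimensions gives $Y_{\bar\eta}=(\cZ_h)_{\mathrm{red}}$, and comparing Hilbert polynomials then gives $Y_{\bar\eta}=\cZ_h$.

The classifying morphism $T\to\mathcal H$ therefore sends $h$ to $\eta$. So $\OO_{T,h}\subset M$ dominates the valuation ring $A$, and hence equals it. It follows that $z$ lies on $Y_\eta\subset\cV$, and so $z=\xi$. Thus $O'=\OO_{\cV,\xi}$, as we want.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:higher}}

Throughout this section, $A$ is a discrete valuation ring, essentially of finite type over $R$, with uniformizer $t$, fraction field $M$ and residue field $\C(S)$. We let $\cV$ be a smooth proper $A$-scheme with geometrically connected fibres. We denote by $X$ a $K$-variety with the function field of $\cV$, and by $Y$ a complex variety with the function field of the special fibre $\cV_0$. This setting is preserved when we adjoin a root of $t$, and $Y$ does not change.

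\begin{lemma}\label{lem:mainterm}
Suppose that $\cV_M$ is the twist of $V_M$ by a homomorphism from $\Gal_M$ to a finite group $G\subset\Aut(V)$. Adjoin $t^{1/e}$, where $|G|$ divides $e$, and replace $G$ by the image of the new Galois group. Let $\cS$ be an snc model of $M$ with property $(\ast)$ on which $A$ is the local ring of a component $S_0$ of the special fibre. Then $Z_{S_0}$ is birational to $Y$.
\end{lemma}

\begin{proof}
By Abhyankar's lemma, the homomorphism has become unramified at $A$. So $I_{S_0}$ is trivial, and over $\widehat A\simeq\C(S)[[t]]$ the smooth proper schemes $\cV_{\widehat A}$ and $V_{S_0}\times_{\C(S)}\widehat A$ have isomorphic generic fibres. Their special fibres are birational by Theorem \ref{thm:KT}, applied with $k=\C(S)$.
\end{proof}

Theorem \ref{thm:main} will follow from the next statement, in which $S$ need not be rational.

\begin{theorem}\label{thm:valuative}
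Suppose that $S$ is a surface and that $\cV_0$ is a conic or a del Pezzo surface of degree at least five. If $X\times\CP^m$ is rational, then $Y\times\CP^m$ is birational to the product of a curve and a projective space. If in addition $S$ is rational, then $Y\times\CP^m$ is rational.
\end{theorem}

\begin{proof}
The generic fibre $\cV_M$ is again a conic or a del Pezzo surface of degree at least five. These have no moduli, so $\cV_M$ is a form of $V_M$ for a complex variety $V$, and $\Aut(V)$ is a linear algebraic group. By \cite{CGR}, every complex linear algebraic group $\Gamma$ has a finite subgroup $G$ such that $H^1(M,G)\to H^1(M,\Gamma)$ is surjective for all fields $M\supset\C$. Hence Lemma \ref{lem:mainterm} applies. We take $e$ so divisible that $X\times\CP^m$ becomes rational over the new base field $K$. With $N=\dim Y+m$, Proposition \ref{prop:formula} gives
\begin{equation}\label{eq:main}
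[\CP^N]+\sum_{c_E=1}[Z_E\times\CP^{m+1}]
=\sum_{c_E=0}[Z_E\times\CP^m]+\sum_{c_E=2}[Z_E\times\CP^{m+2}].
\end{equation}
By Lemma \ref{lem:mainterm}, $[Y\times\CP^m]$ is a term on the right. So it is also a term on the left.

Let $c_E=1$. Then $E$ is a curve, and $V_E$ has a $\C(E)$-point by \cite{GHS}. If $V_E$ is a conic, then $V_E/I_E$ is rational over $\C(E)$ by L\"uroth's theorem. For surfaces, the same follows from \cite[Theorem 1.1]{Trepalin}: over a field of characteristic zero, the quotient of a del Pezzo surface of degree at least five with a rational point by a finite group of automorphisms is rational. Hence every term on the left of (\ref{eq:main}) is of the form $[C\times\CP^{N-1}]$ for a curve $C$.

If $S$ is rational, then $Y$ is rationally connected by \cite{GHS}, and so the curve $C$ with $[Y\times\CP^m]=[C\times\CP^{N-1}]$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
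The completion of a discrete valuation ring with residue field $\C$ is isomorphic to $R$, and rationality is insensitive to extensions of algebraically closed fields. We may thus assume that the specialization is given by a flat proper $R$-scheme. Now apply Proposition \ref{prop:lift} and Theorem \ref{thm:valuative}.
\end{proof}

For quadrics of any dimension, the next lemma replaces Trepalin's theorem.

\begin{lemma}\label{lem:signs}
Let $Q=\{\sum_{i=0}^{r+1}a_iz_i^2=0\}$ be a smooth quadric of dimension $r\geq 1$ over a field $\kappa$ of characteristic zero. For any nontrivial subgroup $I$ of the group $\{\pm1\}^{r+2}/\pm1$ of sign changes, $Q/I$ is rational over $\kappa$.
\end{lemma}

\begin{proof}
Set $z_0=1$. After renumbering, the characters by which $I$ acts on $z_1,\dots,z_s$ form a basis of its character group, with $s\geq1$. For $i>s$, choose $\epsilon_{ij}\in\{0,1\}$ such that $w_i=z_i/\prod_{j=1}^s z_j^{\epsilon_{ij}}$ is invariant, and put $u_j=z_j^2$ for $1\leq j\leq s$. These $r+1$ functions generate $\kappa(Q)^I$, since $\kappa(Q)$ has degree at most $2^s$ over the field which they generate. The equation of $Q$ takes the form $\alpha+\beta u_1=0$, where $\alpha$ and $\beta$ are polynomials in the other $r$ generators. Here $\alpha$ is a proper nonempty subsum of $\sum a_iz_i^2$, so it is nonzero on $Q$. Hence $\beta\neq0$ and $u_1$ is redundant.
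\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Item (\ref{item:low}) is proved in Section \ref{subsec:examples}. For item (\ref{item:high}), let $A$ be the local ring of $\CP^n_R$ at the generic point of $\CP^n_\C$, and put $\cV=\cX_A$. Diagonalizing shows that $\cV_M$ is a twist of $V=\{\sum z_i^2=0\}$ by a group of sign changes. We adjoin a root of $t$ so that Lemma \ref{lem:mainterm} applies and $\cX_K\times\CP^m$ is rational over $K$. We construct $\cS$ from $\CP^n_R$ by blow-ups in regular centres. Then the components $S_0,\dots,S_l$ of its special fibre are ruled, and $S_0$ is rational. Put $Z_j=Z_{S_j}$.

Since $r+2>2^{n-1}$, the Tsen--Lang theorem shows that a smooth $r$-dimensional quadric over a function field of transcendence degree less than $n$ is rational. Together with Lemma \ref{lem:signs}, this gives $[Z_E]=[E\times\CP^r]$ whenever $c_E>0$. We compare Proposition \ref{prop:formula} with the value of $\rho(\CP^{n+r+m}_K)$ computed on $\cS\times\CP^{r+m}$. The terms with $c_E>0$ agree, and so
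\begin{equation}\label{eq:perm}
\sum_{j=0}^l[Z_j\times\CP^m]=\sum_{j=0}^l[S_j\times\CP^{r+m}].
\end{equation}
As $Z_0$ is birational to $Y$ and each $S_j$ is ruled, $Y\times\CP^m$ is birational to $B\times\CP^{r+m+1}$ with $\dim B=n-1$. The variety $B$ is rationally connected, because $Y$ is. It is thus rational if $n\leq3$.

It remains to show that $Y$ is retract rational. We claim that $S_j$ is retract rational whenever $Z_j$ is. If $I_{S_j}$ is nontrivial, this follows from Lemma \ref{lem:signs}. Otherwise, $Z_j$ is birationally a quadric bundle over $B_j\times\CP^1$ with $\dim B_j=n-1$. Choose a dense open $U\subset Z_j$ whose identity factors through an open subset of an affine space, so small that it maps to $B_j$. For general $\lambda\in\CP^1(\C)$, the fibre over the generic point of $B_j\times\{\lambda\}$ is a smooth quadric which meets $U$, and it is rational over $\C(B_j)$. Hence $U\to B_j$ has a section over a dense open subset. This shows that $B_j$ is retract rational and proves the claim.

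By (\ref{eq:perm}), there are as many retract rational $Z_j$ as retract rational $S_j$. The claim then forces the two sets of indices to coincide. Since $S_0$ is rational, $Z_0$ is retract rational.
\end{proof}

\section{Decompositions of the diagonal}

Let $X$ be a proper variety over an algebraically closed field $k$, and let $\delta_X\in\CH_0(X_{k(X)})$ be the class of the generic point. The torsion order $\Tor(X)$ is the order of $\delta_X$ modulo the image of $\CH_0(X)$. It equals one if and only if $X$ has an integral decomposition of the diagonal. Over other fields, we first pass to an algebraic closure. If $X$ specializes to $Y$, then $\Tor(Y)$ divides $\Tor(X)$, see \cite{CTP} and \cite[Section 3]{Sch21}. The difficulty is to replace $Y$ by a smooth model.

\begin{theorem}\label{thm:diagonal}
Let $X$ specialize to a proper variety $Y$ over an algebraically closed field $k$ of characteristic different from two. Let $g:\widetilde Y\to S$ be a morphism from a smooth proper $k$-variety to a rational surface. Assume that
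\begin{enumerate}[(a)]
\item the generic fibre $\widetilde Y_\eta$ is smooth and stably birational over $k(S)$ to a smooth quadric $Q$ of positive dimension;
\item some open neighbourhood $\widetilde U\subset\widetilde Y$ of $\widetilde Y_\eta$ has a proper birational morphism to an open subset $U\subset Y$ which induces isomorphisms on $\CH_0$ over all extensions of $k$.
\end{enumerate}
Then $\Tor(\widetilde Y)$ divides $\Tor(X)$.
\end{theorem}

As in \cite[Proposition 7]{Sch18}, we work over completions of $k(S)$. The outcome is that zero-cycles away from the generic fibre come from curves. For related uses of cycles supported on small subvarieties, see \cite{Mboro} and \cite[Section 2.2]{FL}.

For a field $F\supset k$, let $C(F)\subset\CH_0(\widetilde Y_F)$ be the subgroup generated by the images of $\CH_0(\Gamma_F)$ under all correspondences, defined over $k$, from smooth projective curves $\Gamma$ to $\widetilde Y$. These subgroups are preserved by field extensions and by norms, and they do not change under purely transcendental extensions. If $F$ is $k$ or the function field of a curve, then $C(F)=\CH_0(\widetilde Y_F)$.

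Let $L\supset k(S)$ be a field. By the Lang--Nishimura lemma, $\widetilde Y_\eta$ has an $L$-point if and only if $Q$ does. In this case $\widetilde Y_\eta$ is stably rational over $L$, so all its $L$-points have the same class $c_L\in\CH_0(\widetilde Y_L)$.

\begin{lemma}\label{lem:vertical}
Let $O$ be a discrete valuation ring, essentially of finite type over $k$, with residue field $F$ and fraction field $L\supset k(S)$. If $Q(L)\neq\emptyset$ and $k(S)\not\subset O$, then the specialization $\spe(c_L)$ lies in $C(F)$.
\end{lemma}

\begin{proof}
The ring $O_1=O\cap k(S)$ is a discrete valuation ring. Let $\pi$ be a uniformizer and $\kappa$ the residue field, which has transcendence degree at most one over $k$. Write $Q=\{q_1(x)+\pi q_2(y)=0\}$, where $q_1$ and $q_2$ are diagonal forms with unit coefficients.

Suppose first that one of the reductions $\bar q_i$ is isotropic over $F$. By Tsen's theorem, it is isotropic over a field $\kappa\subset\kappa'\subset F$ with $[\kappa':\kappa]\leq2$. By Hensel's lemma, $Q$ has a point over the corresponding unramified extension of the completion of $k(S)$, and this extension embeds in the completion of $L$. So $\spe(c_L)$ is the class of a $\kappa'$-point of $\widetilde Y$, and it lies in $C(F)$.

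Suppose now that both $\bar q_i$ are anisotropic over $F$. One of them has rank at least two, so $\kappa\neq k$ and $O_1$ is divisorial. The scheme
$$
\mathcal Q=\{q_1(x)+\pi q_2(y)=0,\ q_2(y)\neq0\}
$$
in projective space over $O_1$ is regular, hence essentially smooth over $k$. There is a rational map $Q\dashrightarrow\widetilde Y_\eta$ over $k(S)$. Let $\gamma$ be the class of the closure of its graph in $\mathcal Q\times_k\widetilde Y$, and choose an $L$-point of $Q$ at which it is defined. By anisotropy, the reduction $b$ of this point satisfies $x=0$ and $\bar q_2(y)\neq0$. The point thus extends to $\Spec O\to\mathcal Q$, and pulling back $\gamma$ gives $\spe(c_L)=b^\ast\gamma$.

The point $b$ lies on $\{\pi=0,\ x=0\}\subset\mathcal Q$, which is an open subset of a projective space $\CP$ over $\kappa$. Extend the restriction of $\gamma$ to a class on $\CP\times_k\widetilde Y$. Since $b$ is rationally equivalent on $\CP_F$ to a $\kappa$-point, $b^\ast\gamma$ comes from $\CH_0(\widetilde Y_\kappa)=C(\kappa)$.
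\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
We may assume that $N=\Tor(X)$ is finite. Put $F=k(Y)$. Then $N\delta_Y$ comes from $\CH_0(Y)$. Restricting to $U$ and using (b) and the localization sequence, we find
$$
N\delta_{\widetilde Y}=z_F+z'\in\CH_0(\widetilde Y_F),
$$
where $z\in\CH_0(\widetilde Y)$ and $z'$ is supported on $(\widetilde Y\setminus\widetilde U)_F$.

Let $y$ be a point in the support of $z'$, with residue field $F'$. Blow up the corresponding rational point of $\widetilde Y_{F'}$, and let $O$ be the local ring of the exceptional divisor. Its residue field is purely transcendental over $F'$. It does not contain $k(S)$, as $y$ does not lie over the generic point of $S$. The tautological point of $\widetilde Y$ over $L=F'(\widetilde Y)$ has class $c_L$ and specializes to $y$. So Lemma \ref{lem:vertical} gives $[y]\in C(F')$. Taking norms, we get $z'\in C(F)$.

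Finally, $\widetilde Y$ is stably birational to a quadric bundle over a rational surface, so every rational map from $\widetilde Y$ to an abelian variety is constant. Applied to Jacobians, this gives $\CH_0(\Gamma_F)=\CH_0(\Gamma)$ for all smooth projective curves $\Gamma$ over $k$. Hence $z'$ comes from $\CH_0(\widetilde Y)$, which proves the theorem.
\end{proof}

\section{Applications and examples}

\subsection{Linear systems which generate $2$-jets}

\begin{proof}[Proof of Corollary \ref{cor:jets}]
Let $W$ generate $2$-jets at $p$. Choose local parameters $x,y$ at $p$, and trivialize $\mathcal E$ and $\mathcal L$ near $p$. Very general hypersurfaces of bidegree $(2,2)$ in $\CP^2\times\CP^2$ and in $\CP^2\times\CP^3$ are not stably rational \cite{HT,HPT}. So there are complex quadratic forms $q_{ij}$ such that $\sum_{i+j\leq2}u^iv^jq_{ij}$ defines a smooth quadric over $\C(u,v)$ whose total space is not stably rational. For $d=0,1,2$, choose $s_d\in W$ with $2$-jet $\sum_{i+j=d}x^iy^jq_{ij}$. Since $K$ has infinite transcendence degree over $\C$, there is some $s'\in W\otimes R$ such that
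$$
s=t^2s_0+ts_1+s_2+t^3s'
$$
has algebraically independent coordinates over $\C$.

Let $A$ be the local ring of the exceptional divisor of the blow-up of $S_R$ at the point $p$ of the special fibre. It has uniformizer $t$ and residue field $\C(u,v)$, where $u=x/t$ and $v=y/t$. The form $t^{-2}s$ has coefficients in $A$ and reduces to $\sum u^iv^jq_{ij}$. By Theorem \ref{thm:valuative}, the quadric bundle defined by $s$ is not stably rational. Up to a field extension, it is the geometric generic member of $W$, which is abstractly isomorphic to a very general member.
\end{proof}

Generation of $1$-jets would not suffice, because general hypersurfaces of bidegree $(1,2)$ are rational.

\subsection{Sharpness of the hypotheses}\label{subsec:examples}
We first explain how to produce degenerations with integral special fibre. Let $S$ be a smooth complex projective variety and $A$ the local ring of $S_R$ at the generic point of the special fibre. Let $\cV$ be a smooth projective $A$-scheme with geometrically connected fibres of dimension $r$. Choose a finite morphism $\cV\to\CP^r_A$, and let $\cX$ be the normalization of $\CP^r\times S_R$ in the function field of $\cV$. Then $\cX_A=\cV$. The special fibre $Y$ is a Cartier divisor on a normal scheme, so its associated points have codimension one. They lie over the generic point of $\CP^r\times S$, hence on $\cV_0$. Therefore $Y$ is a projective variety, and $Y\to S$ has generic fibre $\cV_0$.

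In the examples below, as in \cite{Totaro,Perry}, $Y$ is ruled over a stably irrational variety.

\smallskip
\textbf{Bases of higher dimension.}
Let $1\leq r\leq2^{n-1}-2$. By \cite[Theorem 5]{Sch19a}, there is a quadric $\langle a_0,\dots,a_{r+1}\rangle$ over $\C(x_1,\dots,x_{n-1})$ whose total space $Z$ has nonzero unramified cohomology in some positive degree. Take $S=\CP^n$, and let $\cV$ be given by
$$
\langle a_0+tx_n,a_1,\dots,a_{r+1}\rangle.
$$
Solving for $x_n$ shows that $X$ is rational. On the other hand, $Y$ is birational to $Z\times\CP^1$, and so it is not retract rational. This proves Theorem \ref{thm:higher}(\ref{item:low}). The case $n=3$ shows that Theorem \ref{thm:main} fails for conics and quadric surfaces over $\CP^3$.

\smallskip
\textbf{Del Pezzo surfaces of degree $d\leq4$.}
By \cite{HT}, there is a quartic del Pezzo surface $\Sigma=\{q_1=q_2=0\}\subset\CP^4_{\C(x)}$ whose total space $Z$ is not stably rational. Its $\C(x)$-points are dense. Choose $4-d$ of them in general position, and a quadratic form $h$ which vanishes at these points but not on $\Sigma$. Take $S=\CP^1\times\CP^1$ with coordinates $x,y$, and let $\cV$ be the blow-up of
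$$
\{q_1+tyh=q_2=0\}\subset\CP^4_A
$$
along the chosen points. Then $\cV_0$ is a del Pezzo surface of degree $d$, and $Y$ is birational to $Z\times\CP^1$. Solving for $y$ shows that $X$ has the function field of the quadric $\{q_2=0\}$ over $K(x)$. This quadric has a smooth rational point, so $X$ is rational.

\smallskip
\textbf{Singular generic fibres.}
Let $q(x_0,x_1,x_2;z_0,z_1,z_2)$ be very general of bidegree $(2,2)$, and consider
$$
\{q+tx_0^2z_0z_3=0\}\subset\CP^2_R\times_R\CP^3_R .
$$
The generic fibre is rational, as the equation is linear in $z_3$. The special fibre is a family of quadric cones over $\CP^2$. It is birational to the product of $\CP^1$ and $\{q=0\}\subset\CP^2\times\CP^2$, and so it is not stably rational \cite{HT}.

\end{document}
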